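\documentclass[preprint,12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\E{\mathcal{E}}
\newcommand\T{\mathcal{T}}
\newcommand\G{\mathcal{G}}
\newcommand\RR{\mathcal{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\hS{\widehat{S}}
\DeclareMathOperator{\Card}{Card}

\begin{document}
\begin{frontmatter}

\title{Specular sets in the Cayley tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the First Return Theorem and of the Finite Index Basis Theorem for recurrent specular sets.
We lift a specular set to the Cayley tree of its group and show, by a count modulo $2$, that complete return words never form a cycle there.
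Both theorems follow from this fact and from the connectedness of the lifted Rauzy graphs.
\end{abstract}

\begin{keyword}
Specular sets; Tree sets; Return words; Bifix codes; Rauzy graphs; Cayley tree.
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}

Specular sets were introduced by Berth\'e, De Felice, Delecroix, Dolce, Leroy, Perrin, Reutenauer and Rindone~\cite{Specular} as a combinatorial model for the codings of linear involutions.
They consist of reduced words in a free product $G$ of copies of $\Z$ and $\Z/2\Z$, are closed under inversion, and satisfy a tree condition on the extensions of each word.
The two main theorems of~\cite{Specular} extend to them results known for Sturmian sets~\cite{Sturmian} and tree sets~\cite{Acyclic,FiniteIndex}.

We give new proofs of both theorems, under their original hypotheses.
Let $S$ be a recurrent specular set.
By the First Return Theorem (Theorem~\ref{thm:return} below, Theorem 6.15 in~\cite{Specular}), the return words to any nonempty word of $S$ freely generate the even subgroup of $G$.
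By the Finite Index Basis Theorem (Theorem~\ref{thm:fib} below, Theorem 8.1 in~\cite{Specular}), a finite symmetric bifix code in $S$ is $S$-maximal of $S$-degree $d$ exactly when it is a monoidal basis of a subgroup of index $d$.

The earlier proofs known to us go as follows.
For tree sets, the theorem on return words combines an enumeration of these words with Stallings foldings of Rauzy graphs~\cite{Acyclic,DurandPerrin}.
In~\cite{Specular}, the specular case is reduced to that one by decoding with the even code, which requires generalized extension graphs.
The second theorem is then derived, as in~\cite{FiniteIndex}, from the first one, from Freeness and Saturation Theorems proved with incidence graphs and coset automata, and from an enumeration of maximal bifix codes.
It also uses Schreier's formula, the Hopf property and, for the converse, a completion theorem for bifix codes.
The geometric proofs of~\cite{Involutions} concern linear involutions only.

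Two features make the present proof simpler.

First, one statement does most of the work.
We read the words of $S$ as paths in the Cayley tree of $G$ and show that the graph of returns to any family of paths of equal length is acyclic (Theorem~\ref{thm:graph}).
For the paths labeled by a given word, this yields the First Return Theorem.
For the vertices of a polygon, it yields freeness and saturation in a single induction.

Second, no cardinality or rank has to be computed.
The parses of a word correspond to the cosets met by its path, and it follows directly that degree and index are equal, even for infinite codes (Theorem~\ref{thm:index}).
Thus the second theorem no longer depends on the first, and its two directions are proved together.
The only outside facts we use are the normal form in $G$ and the characterization of free bases by Cayley graphs, both recalled in Section~\ref{sec:groups}.

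Several ingredients have antecedents.
Lemma~\ref{lem:exchange} and its proof are those of~\cite[Proposition 4.3]{Specular}, and our orientation of the Cayley tree unfolds the parity graph of that paper.
Comparing successive Rauzy graphs through extension graphs goes back to~\cite{Acyclic} (see~\cite{AlmeidaCosta} for fundamental groups).
Lemma~\ref{lem:parity} uses, modulo $2$, the principle that weights on the edges of a finite forest are determined by their sums at the vertices; related linear arguments for tree sets appear in~\cite{BertheCecchi} and in the work of Andrieu and Cassaigne presented in~\cite{Andrieu}.
Extension graphs placed in a Cayley tree resemble the Whitehead graphs of~\cite{CashenMacura}.
Cosets are used to bound the degree by the index in~\cite[Theorem 8.4]{Specular}, and related results on group codes are obtained by profinite and dynamical methods in~\cite{RationalCode,Density}.
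Corollary~\ref{cor:ur} and Proposition~\ref{prop:max} are special cases of results of~\cite{DolcePerrin} and~\cite{Sturmian}, which we prove again to keep the argument complete.

Here is the plan.
Section~\ref{sec:prelim} fixes the terminology.
In Section~\ref{sec:specular}, we lift a specular set to the Cayley tree.
In Section~\ref{sec:return}, we study return graphs and obtain the First Return Theorem.
Section~\ref{sec:free} deals with freeness and saturation, and Section~\ref{sec:index} with the Finite Index Basis Theorem.

\section{Preliminaries}\label{sec:prelim}

This section collects the definitions concerning words, codes and groups.
Graphs may be infinite and may have loops and multiple edges.
The terms \emph{connected}, \emph{cycle} and \emph{tree} disregard the direction of edges.
A loop, or a pair of edges with the same ends, counts as a cycle.

\subsection{Extension graphs}

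Let $S$ be a set of words on a possibly infinite alphabet, and write $\varepsilon$ for the empty word.
We call $S$ \emph{factorial} if all letters and all factors of words of $S$ lie in $S$.
A factorial set $S$ is
\begin{itemize}
\item \emph{biextendable} if for each $w\in S$ there are letters $a,b$ with $awb\in S$;
\item \emph{recurrent} if for all $u,w\in S$ some word $uvw$ lies in $S$;
\item \emph{uniformly recurrent} if each $u\in S$ occurs in all sufficiently long words of $S$.
\end{itemize}

The \emph{extension graph} $\E_S(w)$ of $w\in S$ is bipartite.
It has a \emph{left vertex} $a$ for each letter with $aw\in S$, a \emph{right vertex} $b$ for each letter with $wb\in S$, and an edge joining them when $awb\in S$.

For $n\ge1$, the \emph{Rauzy graph} $\Gamma_n(S)$ has the words of $S$ of length $n$ as vertices and those of length $n+1$ as edges.
Each edge goes from its prefix of length $n$ to its suffix of length $n$.

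\subsection{Bifix codes}

A \emph{bifix code} is a set $X$ of nonempty words, none of which is a proper prefix or a proper suffix of another.
A bifix code $X\subset S$ is \emph{$S$-maximal} if no larger subset of $S$ is a bifix code.
We write $X^*$ for the set of concatenations of words of $X$, including $\varepsilon$.

A \emph{parse} of a word $u$ is a factorization $u=qxp$ in which $q$ has no suffix in $X$, $x\in X^*$, and $p$ has no prefix in $X$.
Let $d_X(u)$ be the number of parses of $u$.
The \emph{$S$-degree} of $X$ is $d_X(S)=\sup_{u\in S}d_X(u)$.

\subsection{Specular groups}\label{sec:groups}

From now on, $A$ is a finite alphabet with an involution $a\mapsto a^{-1}$, which may fix some letters.
The associated \emph{specular group} is
\[
G=\langle A\mid a\cdot a^{-1}=\varepsilon\text{ for }a\in A\rangle .
\]
Products in $G$ are written with a dot, and juxtaposition always means concatenation.
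A word is \emph{reduced} if it has no factor $aa^{-1}$.
Each element of $G$ has exactly one reduced representative, with which we identify it.

Consequently, the graph on $G$ whose edges are the pairs $\{g,g\cdot a\}$ with $a\in A$ is a tree, the \emph{Cayley tree}.
The step from $g$ to $g\cdot a$ has \emph{label} $a$.
The geodesic $[g,h]$ from $g$ to $h$ is labeled by the reduced word $g^{-1}\cdot h$, and its vertices are the elements $g\cdot p$, where $p$ runs over the prefixes of this word.

A set $X\subset G$ is \emph{symmetric} if $X^{-1}=X$.
A sequence $x_1,\ldots,x_k$ is \emph{reduced} if $x_{i+1}\ne x_i^{-1}$ for $1\le i<k$.
A symmetric set $X$ is a \emph{monoidal basis} of a subgroup $H$ if $H=\langle X\rangle$ and no nonempty reduced sequence of elements of $X$ has product $\varepsilon$.

For a subset $R$ of a group $K$, the \emph{Cayley graph} of $(K,R)$ has vertex set $K$ and one edge from $g$ to $g\cdot r$ for each $(g,r)\in K\times R$.
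It is a tree if and only if $K$ is a free group with basis $R$~\cite[Chapter I, Proposition 15]{Serre}.

\section{Specular sets}\label{sec:specular}

In this section, we orient the Cayley tree by means of a specular set.
The directed paths with label in the set form a new set of words, whose Rauzy graphs are trees (Proposition~\ref{prop:rauzy}).

\subsection{Definition}

A set $S$ of reduced words on $A$ is \emph{specular} if it is factorial, biextendable and symmetric, if $\E_S(w)$ is a tree for each nonempty $w\in S$, and if $\E_S(\varepsilon)$ is the disjoint union of two trees $\T_0,\T_1$.

Let $S$ be specular.
For $a\in A$, let $\iota(a)\in\Z/2\Z$ be the index of the tree containing the right vertex $a$, and $\tau(a)\in\Z/2\Z$ that of the tree containing the left vertex $a$.
Thus
\begin{equation}\label{eq:match}
ab\in S\quad\Longrightarrow\quad \tau(a)=\iota(b).
\end{equation}

\begin{lemma}\label{lem:exchange}
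One has $\iota(a^{-1})\ne\tau(a)$ for every $a\in A$.
\end{lemma}
\begin{proof}
Since $S$ is symmetric, exchanging each left vertex $b$ with the right vertex $b^{-1}$ is an automorphism of the forest $\E_S(\varepsilon)$.
If the left vertex $a$ and the right vertex $a^{-1}$ were in the same tree, this automorphism would reverse the path between them.
That path has odd length, so the ends of its middle edge would be exchanged.
This edge would give a word $bb^{-1}\in S$, which is not reduced.
\end{proof}

\subsection{Odd and even words}

Set $\pi(a)=\iota(a)+\tau(a)$.
Lemma~\ref{lem:exchange}, applied to $a$ and $a^{-1}$, gives $\pi(a^{-1})=\pi(a)$.
Hence $\pi$ extends to a morphism $\pi:G\to\Z/2\Z$, which does not depend on the numbering of the two trees.
A word is \emph{even} or \emph{odd} according as its image is $0$ or $1$, and the kernel $K$ of $\pi$ is the \emph{even subgroup}.
If $S$ is recurrent, then $K$ has index $2$.
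Indeed, $S$ contains a word $avb$ with $\iota(a)=0$ and $\iota(b)=1$, and $av$ is odd by~\eqref{eq:match}.

Call the step from $g$ to $g\cdot a$ \emph{positive} if
\begin{equation}\label{eq:positive}
\pi(g)=\iota(a),\quad\text{or equivalently}\quad \pi(g\cdot a)=\tau(a).
\end{equation}
The opposite step is positive when $\pi(g\cdot a)=\iota(a^{-1})$.
By Lemma~\ref{lem:exchange}, exactly one of the two is positive, so we have oriented the Cayley tree.
By~\eqref{eq:match} and~\eqref{eq:positive}, \emph{along a path with label in $S$, either all steps are positive or none is}.

\subsection{The lifted set}

We regard a path as the sequence of its vertices, that is, as a word on the alphabet $G$.
The \emph{lifted set} $\hS$ consists of the empty word and of the paths with label in $S$ all of whose steps are positive.
The length of a word of $\hS$ is its number of vertices.
The set $\hS$ is factorial and, since $S$ is symmetric,
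\begin{equation}\label{eq:direction}
g^{-1}\cdot h\in S\quad\Longrightarrow\quad [g,h]\in\hS\ \text{ or }\ [h,g]\in\hS .
\end{equation}

\begin{proposition}\label{prop:lift}
The set $\hS$ is biextendable, and $\E_{\hS}(s)$ is a tree for every nonempty $s\in\hS$.
\end{proposition}
\begin{proof}
If $s$ has a nonempty label $w$, every extension of $s$ with label in $S$ has only positive steps.
Thus $\E_{\hS}(s)$ is isomorphic to $\E_S(w)$.
If $s$ is a single vertex $g$, the positive steps entering $g$ are labeled by the letters $a$ with $\tau(a)=\pi(g)$, and those leaving $g$ by the letters $b$ with $\iota(b)=\pi(g)$.
Thus $\E_{\hS}(s)$ is isomorphic to $\T_{\pi(g)}$.
Each of these trees has an edge, because $S$ is biextendable.
\end{proof}

\begin{example}
Let $A=\{a,b,c,d\}$ with $a^{-1}=a$, $c^{-1}=c$ and $b^{-1}=d$.
The substitution $a\mapsto ab$, $b\mapsto cda$, $c\mapsto cd$, $d\mapsto abc$ generates a specular set, due to Cassaigne~\cite[Example 4.2]{Specular}.
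The edges of $\T_0$ are $ca,cd,da$, and those of $\T_1$ are $ab,ac,bc$.
The odd letters are $a$ and $c$.
At an even vertex of the Cayley tree, the positive steps come in with labels $c,d$ and go out with labels $a,d$.
At an odd vertex, they come in with labels $a,b$ and go out with labels $b,c$.
\end{example}

\begin{proposition}\label{prop:rauzy}
The graph $\Gamma_n=\Gamma_n(\hS)$ is a tree for every $n\ge1$.
\end{proposition}
\begin{proof}
The graph $\Gamma_1$ is the oriented Cayley tree.
Assume that $\Gamma_n$ is a tree and let $s$ be one of its vertices.
Identify a left vertex $g$ of $\E_{\hS}(s)$ with the word $gs$, a right vertex $h$ with $sh$, and the edge joining them with $gsh$.
The words $gs$ and $sh$ are the edges of $\Gamma_n$ at $s$, and they are distinct since $\Gamma_n$ has no loop.
So $\E_{\hS}(s)$ becomes a subtree of $\Gamma_{n+1}$.

Each edge of $\Gamma_{n+1}$ lies in exactly one of these subtrees.
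Each vertex of $\Gamma_{n+1}$ is an edge of $\Gamma_n$ and lies in exactly two of them, those of its two ends.
Thus $\Gamma_{n+1}$ is obtained from the disjoint trees $\E_{\hS}(s)$ by gluing two of them at one point for each edge of the tree $\Gamma_n$.
It is therefore a tree.
\end{proof}

\section{Return words}\label{sec:return}

In this section, we prove a parity lemma and apply it twice: to $S$, to get uniform recurrence, and to $\hS$, to show that return graphs are acyclic.
The First Return Theorem follows.

\subsection{Complete return words}

Let $L$ be a factorial set and let $W\subset L$ be a set of words of the same length $m\ge1$.
A \emph{complete return word} to $W$ is a word of $L$ containing exactly two occurrences of words of $W$, one as a prefix and the other as a suffix.
Two consecutive occurrences of words of $W$ in a word of $L$ always span a complete return word.
We write $|z|_u$ for the number of occurrences of $u$ in $z$.

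\begin{lemma}[Parity Lemma]\label{lem:parity}
Assume that $\E_L(s)$ is acyclic for every nonempty $s\in L$.
Let $C$ be a finite nonempty set of complete return words to $W$, and set $c(u)=\sum_{z\in C}|z|_u$.
Then $c(u)$ is odd for some word $u$ of length $m+1$.
\end{lemma}
\begin{proof}
A longest word $z$ of $C$ satisfies $|z|>m$ and $c(z)=1$.
So there is a shortest word $u$ with $|u|>m$ and $c(u)$ odd.
Suppose that $|u|\ge m+2$, and let $s$ be $u$ without its first and last letters.

The word $s$ occurs in a word of $C$ away from both ends, so it has no factor in $W$.
As $|s|\ge m$, it is neither a prefix nor a suffix of any word of $C$.
Hence, for all letters $a,b$,
\[
c(as)=\sum_{b'}c(asb'),\qquad c(sb)=\sum_{a'}c(a'sb).
\]
These numbers are even, by the minimality of $u$.
The edges $asb$ of $\E_L(s)$ with $c(asb)$ odd thus form a finite graph in which all degrees are even.
This graph contains the edge $u$, so it contains a cycle, a contradiction.
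\end{proof}

\begin{corollary}\label{cor:ur}
Every recurrent specular set $S$ is uniformly recurrent.
\end{corollary}
\begin{proof}
Let $w\in S$ have length $m\ge1$.
To each complete return word $z$ to $\{w\}$, associate the vector $(|z|_u \bmod 2)_{u\in A^{m+1}}$.
By Lemma~\ref{lem:parity}, these vectors are linearly independent over $\Z/2\Z$.
So there are finitely many complete return words.
Now let $y\in S$ be a word in which $w$ does not occur.
By recurrence, $S$ contains a word $wvyv'w$, and $y$ lies within the factor spanned by two consecutive occurrences of $w$.
Hence the length of $y$ is bounded.
\end{proof}

\subsection{Return graphs}

Let $S$ be specular and let $W\subset\hS$ be a set of words of the same length $m\ge1$.
The \emph{return graph} $\G(W)$ has vertex set $W$.
Its edges are the complete return words to $W$ in $\hS$, each going from its prefix in $W$ to its suffix in $W$.

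\begin{theorem}\label{thm:graph}
The graph $\G(W)$ is acyclic.
If every sufficiently long word of $\hS$ has a factor in $W$, it is a tree.
\end{theorem}
\begin{proof}
Suppose that $C$ is the set of edges of a cycle.
The successive factors of length $m+1$ of a word $z\in C$ form a path in $\Gamma_m$, which joins the two ends of $z$ and uses each edge $u$ exactly $|z|_u$ times.
Following these paths around the cycle, forwards or backwards, gives a closed walk in the tree $\Gamma_m$.
Such a walk uses every edge an even number of times.
This contradicts Lemma~\ref{lem:parity}, which applies to $\hS$ by Proposition~\ref{prop:lift}.

Next, let $n\ge m$ be such that every vertex of $\Gamma_n$ has a factor in $W$.
The factors in $W$ of any one word of $\hS$ lie in a single component of $\G(W)$, because consecutive occurrences are joined by an edge.
So each vertex of $\Gamma_n$ determines a component.
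Adjacent vertices determine the same one, being factors of a common word of $\hS$.
Since $\Gamma_n$ is connected and each word of $W$ extends to a vertex of $\Gamma_n$, the graph $\G(W)$ is connected.
\end{proof}

\subsection{First Return Theorem}

As in~\cite{Specular}, return words are defined for a nonempty word $w\in S$.
The set $\RR_S(w)$ of \emph{right return words} to $w$ consists of the words $r$ such that $wr$ is a complete return word to $\{w\}$ in $S$.

\begin{theorem}[First Return Theorem]\label{thm:return}
If $S$ is a recurrent specular set and $w\in S$ is nonempty, then the even subgroup $K$ is free with basis $\RR_S(w)$.
\end{theorem}
\begin{proof}
Number the trees $\T_0,\T_1$ so that the last letter $a$ of $w$ has $\tau(a)=0$.
For $g\in G$, let $w_g$ be the path with label $w$ ending at $g$.
By~\eqref{eq:positive}, one has $w_g\in\hS$ if and only if $g\in K$.
Set $W=\{w_g\mid g\in K\}$.
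This is the set of all words of $\hS$ with label $w$.

The complete return words to $W$ are therefore the paths which begin with some $w_g\in W$ and have label $wr$ with $r\in\RR_S(w)$.
Such a path belongs to $\hS$ and ends with $w_{g\cdot r}$.
Hence $\RR_S(w)\subset K$, and $\G(W)$ is the Cayley graph of $(K,\RR_S(w))$.
It is a tree by Corollary~\ref{cor:ur} and Theorem~\ref{thm:graph}.
\end{proof}

\section{Freeness and Saturation Theorems}\label{sec:free}

In this section, we apply Theorem~\ref{thm:graph} to words of length $1$, that is, to vertices of the Cayley tree.
We obtain in one statement the Freeness and Saturation Theorems for specular sets.

\begin{lemma}\label{lem:polygon}
Let $S$ be specular and let $g_0,\ldots,g_k$ be distinct elements of $G$, with $k\ge2$.
If the geodesics $[g_0,g_1],\ldots,[g_{k-1},g_k]$ and $[g_0,g_k]$ have their labels in $S$, then one of them has some $g_j$ as an interior vertex.
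\end{lemma}
\begin{proof}
Otherwise, by~\eqref{eq:direction}, each of them is, in one of its two directions, a complete return word to $W=\{g_0,\ldots,g_k\}$.
They would then form a cycle in $\G(W)$.
\end{proof}

\begin{theorem}\label{thm:free}
Let $S$ be specular and let $X\subset S$ be a symmetric bifix code.
If the product in $G$ of a reduced sequence $x_1,\ldots,x_k$ of words of $X$ is a word $y\in S$, then $y$ is the concatenation $x_1x_2\cdots x_k$.
In particular, $X$ is a monoidal basis of $\langle X\rangle$, and $\langle X\rangle\cap S=X^*\cap S$.
\end{theorem}
\begin{proof}
We use induction on $k$, the case $k\le1$ being clear.
Let $k\ge2$, and set $g_0=\varepsilon$ and $g_i=g_{i-1}\cdot x_i$.

We claim that $g_j$ does not lie on $[g_{i-1},g_i]$ when $j\ne i-1,i$.
Suppose that it does.
If $j>i$, then
\[
g_i^{-1}\cdot g_j=x_{i+1}\cdot\ldots\cdot x_j
\]
is a prefix of $x_i^{-1}$, and so belongs to $S$.
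By induction, it begins with $x_{i+1}$.
Thus $x_{i+1}$ is a prefix of $x_i^{-1}$.
If $j<i-1$, the same argument applied to $g_{i-1}^{-1}\cdot g_j=x_{i-1}^{-1}\cdot\ldots\cdot x_{j+1}^{-1}$ shows that $x_{i-1}^{-1}$ is a prefix of $x_i$.
In both cases the two words belong to the bifix code $X$, so they are equal.
This is impossible in a reduced sequence, and the claim is proved.

Since also $g_{i-1}\ne g_i$, the elements $g_0,\ldots,g_k$ are distinct.
By Lemma~\ref{lem:polygon} and the claim, some $g_j$ with $0<j<k$ lies on $[g_0,g_k]$.
Hence $y=y'y''$ with $y'=x_1\cdot\ldots\cdot x_j$ and $y''=x_{j+1}\cdot\ldots\cdot x_k$.
Both words are in $S$, and the induction hypothesis applied to them gives $y=x_1x_2\cdots x_k$.

Taking $y=\varepsilon$ shows that $X$ is a monoidal basis of $\langle X\rangle$.
The last equality holds because every element of $\langle X\rangle$ is the product of a reduced sequence of words of $X$.
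\end{proof}

\section{Bifix codes and monoidal bases}\label{sec:index}

In this section, we identify the degree of a code with the index of the subgroup it generates, and deduce the following result.

\begin{theorem}[Finite Index Basis Theorem]\label{thm:fib}
For a finite symmetric bifix code $X$ contained in a recurrent specular set $S$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $X$ is $S$-maximal and its $S$-degree is $d$.
\item[\rm(ii)] $X$ is a monoidal basis of a subgroup of $G$ of finite index $d$.
\end{enumerate}
\end{theorem}

Throughout the section, $S$ is a recurrent specular set, $X\subset S$ is a symmetric bifix code and $H=\langle X\rangle$.
By a coset we mean a left coset $g\cdot H$.

\subsection{Cosets}

\begin{lemma}\label{lem:parses}
A path with label $u\in S$ meets exactly $d_X(u)$ cosets.
\end{lemma}
\begin{proof}
Left multiplication permutes the cosets, so we may assume that the path starts at $\varepsilon$.
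Its vertices are then the prefixes of $u$.
Two prefixes $q$ and $qz$ lie in the same coset if and only if $z\in H$, that is, by Theorem~\ref{thm:free}, if and only if $z\in X^*$.
Therefore $u=qxp$ is a parse exactly when $q$ and $qx$ are the shortest and the longest prefix of $u$ in one and the same coset.
\end{proof}

\begin{theorem}\label{thm:index}
One has $d_X(S)=[G:H]$, whether these numbers are finite or not.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:parses} gives $d_X(S)\le[G:H]$.
So we may assume that $d=d_X(S)$ is finite, and choose $u\in S$ with $d_X(u)=d$.
By Corollary~\ref{cor:ur}, there is an $n$ such that $u$ occurs in the label of every vertex of $\Gamma_n$.

By Lemma~\ref{lem:parses}, each vertex of $\Gamma_n$, as a path in the Cayley tree, meets exactly $d$ cosets, and each edge of $\Gamma_n$ meets at most $d$.
An edge contains its two ends as subpaths, so these ends meet the same cosets.
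Since $\Gamma_n$ is connected, all its vertices meet the same $d$ cosets.
Every element of $G$ lies on one of these paths, so there is no other coset.
\end{proof}

\subsection{Finite Index Basis Theorem}

It remains to relate maximality to the degree.
The next statement is a special case of~\cite[Theorem 4.2.8]{Sturmian}.

\begin{proposition}\label{prop:max}
If $X$ is finite, then $X$ is $S$-maximal if and only if $d_X(S)$ is finite.
\end{proposition}
\begin{proof}
Assume that $X$ is $S$-maximal, and let $n\ge1$ exceed the lengths of its words.
Every $p\in S$ with $|p|\ge n$ has a prefix in $X$.
Otherwise $p^{-1}$ would have no suffix in $X$, and a word $pvp^{-1}\in S$, given by recurrence, could be added to the bifix code $X$.
So $|p|<n$ in every parse $qxp$ of a word of $S$.
By the proof of Lemma~\ref{lem:parses}, a parse of a given word is determined by $p$.
Hence $d_X(S)\le n$.

Conversely, assume that $d=d_X(S)$ is finite and choose $u\in S$ with $d_X(u)=d$.
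Let $y\in S$ be nonempty, and choose $v$ with $yvu\in S$.
By Lemma~\ref{lem:parses} and Theorem~\ref{thm:index}, the path with label $u$ starting at $yv$ meets every coset, and in particular $H$.
So $yvp\in H\cap S\subset X^*$ for some prefix $p$ of $u$.
Thus $y$ is a prefix of a word of $X$ or has a prefix in $X$, and it cannot be added to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
By Theorem~\ref{thm:free}, $X$ is a monoidal basis of $H$.
So (ii) means that $[G:H]$ is finite and equal to $d$.
By Proposition~\ref{prop:max}, (i) means that $d_X(S)$ is finite and equal to $d$.
These conditions coincide by Theorem~\ref{thm:index}.
\end{proof}

The enumerations on which the earlier proofs rely can now be recovered as consequences.
By Schreier's formula~\cite[Section 3.3]{Specular}, a monoidal basis of a subgroup of index $d$ has $d(\Card(A)-2)+2$ elements.
This is therefore the cardinality of a finite symmetric $S$-maximal bifix code of $S$-degree $d$.
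Taking $d=2$ and the monoidal basis $\RR_S(w)\cup\RR_S(w)^{-1}$ of $K$ gives $\Card(\RR_S(w))=\Card(A)-1$.

\end{document}
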